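\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of the TF Limit for Rotating Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru, Correggi, Pickl and Yngvason showed that a dilute Bose gas in a rotating
anharmonic trap is described to leading order by a Thomas--Fermi (TF) functional
when the coupling or the angular velocity is large. We prove their theorem
directly from the definition of the scattering length. The lower bound is
reduced to a problem with a fixed number of particles, and one trial function
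gives the upper bound in all regimes of rotation. Neither Gross--Pitaevskii
theory nor the Lieb--Yngvason bound for the homogeneous gas is used. The proof
also improves the convergence of the density from weak to strong in $L^1$.
\end{abstract}

\section{Introduction}

A trapped Bose gas responds to rotation by forming quantized vortices, and in a
trap steeper than a harmonic one the rotation can be made arbitrarily fast
\cite{Af}. When the coupling parameter $g$ and the angular velocity $\Omega$
stay fixed as the particle number grows, the ground state is governed by
Gross--Pitaevskii (GP) theory. This was proved in \cite{LSY} without rotation and
in \cite{Se,LS} with rotation; see also \cite{NRS}. When $g$ or $\Omega$
diverges, the energy is given to leading order by a functional without gradient
term, the TF functional. For gases at rest this is shown in
\cite[Chapter 6]{LSSY}. For rotating gases it is the main theorem of Bru,
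Correggi, Pickl and Yngvason \cite{BCPY}.

The proof in \cite{BCPY}, reviewed in \cite{Y}, is the only one we know of. Its
lower bound rests on the theorem of Lieb and Yngvason \cite{LY} for the
homogeneous gas. Its upper bound passes through GP theory and needs a vortex
lattice estimate from \cite{CRY}, a pointwise bound on GP minimizers, and the
computations of \cite{LSY} for Dyson's nonsymmetric trial function. Ultrarapid
rotation requires a second construction with a giant vortex. We dispense with all
of these, for two reasons.

First, it is enough to localize the gas in cells whose mean occupation number $K$
is \emph{independent of $N$}. This costs only $O(1/K)$. What remains is the energy
of a fixed number of particles in a unit cube as the scattering length tends to
zero. In that problem the soft potential in Dyson's lemma can be kept fixed, and
Poincar\'e's inequality finishes the estimate. There is no need for Temple's
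inequality or for a balance between several small parameters. The remainder term
in the resulting bound controls the density as well.

Second, after scaling, all regimes of rotation are instances of one semiclassical
limit. In this limit the modulus of the one-particle trial function can be chosen
independent of $N$, and its phase piecewise linear.

Several ingredients are taken from earlier work. Inequality \eqref{dyson} is
Dyson's lemma \cite{Dy} in the form of \cite{LY}, and Neumann cells with a
separate treatment of crowded cells go back to \cite{LY,LSY}. From \cite{BCPY} we
keep the scaling, the use of the diamagnetic inequality and of the TF equation in
the lower bound, and the short argument for Theorem \ref{thm3}. Removing the
vector potential box by box is mentioned there as an option for the GP functional,
after the proof of Theorem 3.1. The pair product in the trial function is
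Jastrow's \cite{Ja}, and the way we estimate its norm is standard; see
\cite[Chapter 5]{Ro} and \cite{BCGOPS}. All these steps are proved below. We quote
only the variational description of the scattering length, the diamagnetic
inequality and Poincar\'e's inequality on a cube. Like the many-body theorems of
\cite{BCPY}, the results carry no rate of convergence. The separate error
estimates for the GP energy in that paper are not our subject.

Section 2 contains the setting and the results. In Section 3 we rescale the
Hamiltonian and prove two lemmas, one on a fixed number of particles and one on a
single particle. Section 4 derives the energy bounds and the convergence of the
density.

\section{Setting and Main Results}

Write $r$ for the distance of $x\in\R^3$ from the $z$-axis, and put
\[
A_\Omega(x)=\tfrac12\Omega\, e_z\wedge x,\qquad
W_\Omega(x)=V(x)-\tfrac14\Omega^2r^2 \qquad(\Omega\ge0).
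\]
The trap $V$ is continuous, positive away from the origin and homogeneous of
degree $s>2$. Hence $W_\Omega(x)\to\infty$ as $|x|\to\infty$, uniformly for
bounded $\Omega$. In the rotating frame, with $\hbar=2m=1$, the Hamiltonian is
\begin{equation}\label{ham}
H_N=\sum_{j=1}^N\Big\{\big(-i\nabla_j-A_\Omega(x_j)\big)^2+W_\Omega(x_j)\Big\}
+\sum_{i<j}v_a(x_i-x_j).
\end{equation}
Its one-body part equals $-\Delta-\Omega L_z+V$. We regard $H_N$ as a quadratic
form on symmetric functions in $L^2(\R^{3N})$ and denote its ground state energy
by $E^{\QM}_{g,\Omega}(N)$, where $g=4\pi Na$.

The interaction is $v_a(x)=a^{-2}v_1(x/a)$. Here $v_1:\R^3\to[0,\infty]$ is fixed,
measurable and radial, vanishes for $|x|>R_0$, and has scattering length $1$. Hard
cores are allowed. That $v_a$ has scattering length $a$ means
\cite[Appendix C]{LSSY} that for every $b>R_0a$
\begin{equation}\label{scat}
\min\Big\{\int_{|x|<b}\big(|\nabla f|^2+\tfrac12v_a|f|^2\big)\ :\
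f\in H^1,\ f=1\text{ on }|x|=b\Big\}=\frac{4\pi a}{1-a/b}\ \ge\ 4\pi a .
\end{equation}
The minimizer is radial and satisfies $0\le f\le1$.

The TF energy $E^{\TF}_{g,\Omega}$ is the infimum of
\[
\E^{\TF}_{g,\Omega}[\rho]=\int_{\R^3}\big(W_\Omega\,\rho+g\rho^2\big)
\]
over probability densities $\rho\in L^2$. In particular $E^{\TF}_{0,1}=\min W_1$.
For $g>0$, completing the square gives the minimizer and the minimum,
\begin{equation}\label{tf}
\rho^{\TF}_{g,\Omega}=\frac1{2g}\big[\mu^{\TF}_{g,\Omega}-W_\Omega\big]_+,\qquad
E^{\TF}_{g,\Omega}=\mu^{\TF}_{g,\Omega}-g\|\rho^{\TF}_{g,\Omega}\|_2^2,
\end{equation}
where $\mu^{\TF}_{g,\Omega}$ is fixed by the normalization.

The parameters $g$ and $\Omega$ depend on $N$. The strength of the rotation
relative to the interaction is measured by $\omega=g^{-(s-2)/(2s+6)}\Omega$. The
main result is Theorem 2.1 of \cite{BCPY}.

\begin{theorem}[QM energy asymptotics]\label{thm1}
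Let $N\to\infty$ under the diluteness condition
\begin{equation}\label{dilute}
N^{-2}g^3\|\rho^{\TF}_{g,\Omega}\|_\infty\to0 .
\end{equation}
\begin{itemize}
\item[\rm(i)] If $g\to\infty$ and $\omega\to\omega_0=0$, then
$g^{-s/(s+3)}N^{-1}E^{\QM}_{g,\Omega}(N)\to E^{\TF}_{1,0}$.
\item[\rm(ii)] If $g\to\infty$ and $\omega\to\omega_0\in(0,\infty)$, then
$g^{-s/(s+3)}N^{-1}E^{\QM}_{g,\Omega}(N)\to E^{\TF}_{1,\omega_0}$.
\item[\rm(iii)] If $\Omega\to\infty$ and $\omega\to\infty$, then
$\Omega^{-2s/(s-2)}N^{-1}E^{\QM}_{g,\Omega}(N)\to E^{\TF}_{0,1}$.
\end{itemize}
\end{theorem}

The density of a normalized symmetric function $\Psi$ is
\[
\rho_\Psi(x)=\int|\Psi(x,x_2,\dots,x_N)|^2\dd x_2\cdots\dd x_N .
\]
A sequence $\Psi_N$ of such functions is an \emph{approximate ground state} if
$\langle\Psi_N,H_N\Psi_N\rangle=(1+o(1))E^{\QM}_{g,\Omega}(N)$. The next theorem is
stated in \cite{BCPY} with weak convergence.

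\begin{theorem}[QM density for bounded $\omega$]\label{thm2}
In cases {\rm(i)} and {\rm(ii)}, every approximate ground state satisfies
\[
g^{3/(s+3)}\rho_{\Psi_N}\big(g^{1/(s+3)}\,\cdot\,\big)\to\rho^{\TF}_{1,\omega_0}
\quad\text{in the norm of }L^1(\R^3).
\]
\end{theorem}

\begin{theorem}[QM density for $\omega\to\infty$]\label{thm3}
In case {\rm(iii)}, let $\mathcal M$ be the set of minimum points of $W_1$, and let
$\mathcal K$ be a measurable set at positive distance from $\mathcal M$. Then every
approximate ground state satisfies
\[
\int_{\mathcal K}\Omega^{6/(s-2)}\rho_{\Psi_N}\big(\Omega^{2/(s-2)}x\big)\dd x\to0 .
\]
\end{theorem}

\section{Scaling and Few-Body Estimates}

We measure lengths in units of $\lambda$ and energies in units of $\lambda^s$, and
put
\[
\eps=\lambda^{-(s+2)/2},\quad \alpha=a/\lambda,\quad
\beta=\lambda^{-(s-2)/2}\Omega,\quad
\gamma=4\pi N\alpha\eps^2=g\lambda^{-(s+3)} .
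\]
With $D=-i\eps\nabla-A_\beta$, the energy per particle of a normalized symmetric
function becomes
\begin{equation}\label{form}
\E[\Psi]=\frac1N\int_{\R^{3N}}\Big\{\sum_j\big(|D_j\Psi|^2+W_\beta(x_j)|\Psi|^2\big)
+\eps^2\sum_{i<j}v_\alpha(x_i-x_j)|\Psi|^2\Big\}.
\end{equation}
In cases (i) and (ii) we take $\lambda=g^{1/(s+3)}$, so that $\gamma=1$ and
$\beta=\omega$. In case (iii) we take $\lambda=\Omega^{2/(s-2)}$, so that $\beta=1$
and $\gamma=\omega^{-2(s+3)/(s-2)}$. In every case
\begin{equation}\label{limit}
\eps\to0,\qquad \beta\to\beta_0<\infty,\qquad \gamma\to\gamma_0\in\{0,1\},\qquad
N\alpha^3\to0 .
\end{equation}
Only the last limit needs comment. By scaling, the left side of \eqref{dilute}
equals $(4\pi)^3N\alpha^3\|\rho^{\TF}_{\gamma,\beta}\|_\infty$. Integrating
$\mu^{\TF}_{\gamma,\beta}\le2\gamma\rho^{\TF}_{\gamma,\beta}+V$ over a fixed unit
cube shows that $\mu^{\TF}_{\gamma,\beta}$ is bounded above. The probability
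densities $\rho^{\TF}_{\gamma,\beta}$ are therefore supported in a fixed ball, and
their suprema are bounded away from zero.

From now on we work in the scaled variables, and diluteness is used only through
\eqref{limit}. Theorem \ref{thm1} says that
\[
\inf_\Psi\E[\Psi]\to E_*:=E^{\TF}_{\gamma_0,\beta_0}.
\]

\subsection{A fixed number of particles in a box}

Let $\Lambda=(0,1)^3$ and let $e_n(\sigma)$ be the infimum of
\[
q[\psi]=\int_{\Lambda^n}\Big\{\sum_i|\nabla_i\psi|^2
+\sum_{i<j}v_\sigma(x_i-x_j)|\psi|^2\Big\}
\]
over normalized $\psi\in H^1(\Lambda^n)$. No symmetry or boundary condition is
imposed, and $e_0=0$.

\begin{lemma}[Energy of a cell]\label{cell}
For every integer $M\ge1$ there is a $\sigma_M>0$ such that
\[
e_n(\sigma)\ge4\pi\sigma\, n\big(\min\{n,M\}-2\big)
\qquad\text{for all }n\ge0\text{ and }0<\sigma<\sigma_M .
\]
\end{lemma}

\begin{proof}
Let $n\ge2$ and $\|\psi\|_2=1$. If we delete from $q[\psi]$ the gradient and the
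interactions of particle $i$, the rest is at least $e_{n-1}$. Summing over $i$
counts each term of $q[\psi]$ at most $n-1$ times, so $(n-1)e_n\ge ne_{n-1}$. Thus
$e_n/n$ is nondecreasing. It is therefore enough to show, for each \emph{fixed}
$n\ge3$, that $e_n(\sigma)\ge4\pi\sigma n(n-2)$ when $\sigma$ is small.

Let $G\subset\Lambda^{n-1}$ be the set of configurations for which the balls of
radius $R$ around the $n-1$ points are disjoint and contained in $\Lambda$. Since
$|G|\to1$ as $R\to0$, we can fix $R$ with $(n-1)|G|>n-2$. Let $U$ be the uniform
probability density on the shell $R/2<|x|<R$. If $R_0\sigma<R/2$, every $H^1$
function $h$ on the ball $|x|<R$ satisfies
\begin{equation}\label{dyson}
\int_{|x|<R}\big(|\nabla h|^2+\tfrac12v_\sigma|h|^2\big)\ge4\pi\sigma\int U|h|^2 .
\end{equation}
Indeed, for almost every unit vector $e$ and all $b\in(R/2,R)$, \eqref{scat}
applied to the radial function $x\mapsto h(|x|e)$ gives
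\[
4\pi\int_0^R\big(|\partial_th(te)|^2+\tfrac12v_\sigma(te)|h(te)|^2\big)t^2\dd t
\ge4\pi\sigma|h(be)|^2 .
\]
Averaging over the point $be$ with weight $U$ yields \eqref{dyson}.

Let $X_i=(x_j)_{j\ne i}$. When $X_i\in G$, apply \eqref{dyson} in the variable
$x_i$ to each of the disjoint balls around the other particles. Integrating over
$X_i$ and summing over $i$, we obtain
\begin{equation}\label{soft}
q[\psi]\ge4\pi\sigma\int_{\Lambda^n}w|\psi|^2,\qquad
w=\sum_i\mathbf 1_G(X_i)\sum_{j\ne i}U(x_i-x_j).
\end{equation}
The function $w$ is bounded and independent of $\sigma$, and
$\int w=n(n-1)|G|>n(n-2)$.

We may assume $q[\psi]\le4\pi\sigma n^2$, since otherwise there is nothing to
prove. With $c=\int\psi$, Poincar\'e's inequality on the cube $\Lambda^n$ gives
\[
1-|c|^2=\|\psi-c\|_2^2\le\pi^{-2}q[\psi]=O(\sigma).
\]
Hence $\big\||\psi|^2-1\big\|_1=O(\sqrt\sigma)$ and
$\int w|\psi|^2\ge\int w-O(\sqrt\sigma)$, with constants depending only on $n$ and
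$R$. For small $\sigma$ this exceeds $n(n-2)$, and \eqref{soft} completes the proof.
\end{proof}

\subsection{One particle in the rotating frame}

\begin{lemma}[Removing the vector potential]\label{gauge}
For every $\delta>0$ there are a bounded, compactly supported probability density
$\rho$, independent of $N$, and functions $\phi_N\in C_c^\infty(\R^3)$ with
$|\phi_N|^2=\rho$, such that
\[
\E^{\TF}_{\gamma_0,\beta_0}[\rho]<E_*+\delta,\qquad
\limsup_{N\to\infty}\|D\phi_N\|_2\le\delta .
\]
\end{lemma}

\begin{proof}
Take a bounded probability density $\rho_0$, supported in an open ball $B$, with
$\E^{\TF}_{\gamma_0,\beta_0}[\rho_0]<E_*+\delta$. For $\gamma_0=1$ the TF minimizer
will do. For $\gamma_0=0$ take the uniform density on a small ball near a minimum
point of $W_1$.

Tile $\R^3$ by cubes $Q$ of side $d=\delta/(1+\beta_0)$ with centers $c_Q$, and let
$B'$ be $B$ with the faces of the cubes removed. Since $C_c^\infty(B')$ is dense in
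$L^4(B)$, approximating $\sqrt{\rho_0}$ and normalizing gives a real
$u\in C_c^\infty(B')$ such that $\rho=u^2$ is a probability density satisfying the
first inequality. Define
\[
\phi_N(x)=u(x)\exp\big(iA_\beta(c_Q)\cdot x/\eps\big)\qquad\text{for }x\in Q .
\]
This function is smooth because $u$ vanishes near the faces. On $Q$,
\[
|D\phi_N|^2=\eps^2|\nabla u|^2+|A_\beta(x)-A_\beta(c_Q)|^2u^2
\le\eps^2|\nabla u|^2+\beta^2d^2u^2 .
\]
Integrate and let $N\to\infty$.
\end{proof}

\section{Proofs of the Limit Theorems}

\subsection{Bounds on the QM energy}

In case (iii) we have $\beta=1$ and $E_*=\min W_1$. Discarding the kinetic energy
and the interaction gives the lower bound
\begin{equation}\label{lowiii}
\E[\Psi]-E_*\ge\int(W_1-\min W_1)\rho_\Psi\ge0 .
\end{equation}
In cases (i) and (ii) we write $\rho_*=\rho^{\TF}_{1,\beta_0}$ and
$\mu=\mu^{\TF}_{1,\beta_0}$.

\begin{proposition}[Lower bound for bounded $\omega$]\label{lower}
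In cases {\rm(i)} and {\rm(ii)}, fix $K>0$ and tile $\R^3$ by cubes $Q$ of side
$\ell=(K/N)^{1/3}$. Let $\bar\rho_\Psi$ be the function that equals, on each cube,
the mean of $\rho_\Psi$ over that cube. Then, as $N\to\infty$ and uniformly in
$\Psi$,
\begin{equation}\label{low}
\E[\Psi]\ge E_*-\frac2K+\big\|[\rho_*-\bar\rho_\Psi]_+\big\|_2^2-o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be the step function with values $p_Q=\frac12[\mu-\inf_QW_\beta]_+$, so
that $W_\beta\ge\mu-2p$. The functions $p$ are uniformly bounded and supported in a
fixed ball. Since $\ell\to0$ and $\beta\to\beta_0$, they converge to $\rho_*$
pointwise, hence in $L^2$. Fix an integer $M\ge1$, independent of $N$, with
$T:=M/K\ge2\sup p$. Because $\alpha/\ell=(N\alpha^3/K)^{1/3}\to0$,
Lemma \ref{cell} applies with $\sigma=\alpha/\ell$ for large $N$. Using
$4\pi N\alpha\eps^2=1$ and $N\ell^3=K$, it reads
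\begin{equation}\label{scaledcell}
\eps^2\ell^{-2}e_n(\alpha/\ell)\ge n\Big(\min\Big\{\frac nK,T\Big\}-\frac2K\Big).
\end{equation}

For a configuration $(x_1,\dots,x_N)$ let $n_Q$ be the number of particles in $Q$,
and put $t_Q=n_Q/K$. Then $n_Q/N=\ell^3t_Q$ and $\sum_Q\ell^3t_Q=1$. The
expectation of $t_Q$ with respect to $|\Psi|^2$ is the value of $\bar\rho_\Psi$ on
$Q$.

In \eqref{form} we use the diamagnetic inequality
$|D_j\Psi|\ge\eps\big|\nabla_j|\Psi|\big|$ \cite[Theorem 7.21]{LL}, and split
$\R^{3N}$ into the sets $Q_1\times\dots\times Q_N$. On each of these sets all $n_Q$
are constant. We discard interactions between particles in different cubes. For
each occupied cube $Q$ we regard $|\Psi|$ as a function of the $n_Q$ variables
lying in $Q$, with the others fixed. By scaling, their kinetic and interaction
energy is at least $\eps^2\ell^{-2}e_{n_Q}(\alpha/\ell)$ times the integral of
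$|\Psi|^2$ over these variables. Thus \eqref{scaledcell} and $W_\beta\ge\mu-2p$ give
\[
\E[\Psi]\ge\mu-\frac2K
+\int_{\R^{3N}}|\Psi|^2\sum_Q\ell^3\,t_Q\big(\min\{t_Q,T\}-2p_Q\big).
\]
For all $t\ge0$ we have
\[
t\big(\min\{t,T\}-2p_Q\big)\ge[p_Q-t]_+^2-p_Q^2 .
\]
For $t\le T$ the left side is $(p_Q-t)^2-p_Q^2$. For $t>T\ge2p_Q$ it is
nonnegative, while the right side is $-p_Q^2$. The right side is convex in $t$, so
Jensen's inequality yields
\[
\E[\Psi]\ge\mu-\|p\|_2^2-\frac2K+\big\|[p-\bar\rho_\Psi]_+\big\|_2^2 .
\]
Both norms are at most $\|p\|_2$, and they change by at most $\|p-\rho_*\|_2=o(1)$
when $p$ is replaced by $\rho_*$. Finally, $\mu-\|\rho_*\|_2^2=E_*$ by \eqref{tf}.
\end{proof}

\begin{proposition}[Upper bound in all regimes]\label{upper}
In all three cases, $\limsup_{N\to\infty}\inf_\Psi\E[\Psi]\le E_*$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and take $\rho$ and $\phi_N$ from Lemma \ref{gauge}. Put
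$b=\alpha^{1/2}N^{-1/6}$, so that $\alpha/b\to0$ and $Nb^3\to0$ by \eqref{limit}.
Let $f$ be the minimizer in \eqref{scat} for $v_\alpha$, extended by $1$ to
$|x|>b$. Then
\begin{equation}\label{Jeta}
J:=\int\big(|\nabla f|^2+\tfrac12v_\alpha f^2\big)\ \text{ satisfies }\
\eps^2NJ\to\gamma_0,\quad\text{and}\quad
\eta:=\tfrac{4\pi}3Nb^3\|\rho\|_\infty\to0 .
\end{equation}
Our trial function is the symmetric function $\Psi=F\Phi/\|F\Phi\|_2$, where
\[
\Phi=\prod_j\phi_N(x_j),\qquad F=F_0,\qquad F_k=\prod_{k<i<j\le N}f(x_i-x_j).
\]

Write $\langle\cdot\rangle$ for the expectation in the product measure $|\Phi|^2$,
and $Z=\langle F^2\rangle=\|F\Phi\|_2^2$. We have $F_{k-1}=F_k$ unless $x_k$ lies
within distance $b$ of one of $x_{k+1},\dots,x_N$. Given those points, this has
probability at most $\eta$. Hence
$\langle F_{k-1}^2\rangle\ge(1-\eta)\langle F_k^2\rangle$. For large $N$ it follows
that $Z>0$ and
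\begin{equation}\label{norm}
\langle F_3^2\rangle\le\kappa Z,\qquad\kappa=(1-\eta)^{-3}\to1 .
\end{equation}
The factor $F_3$ does not depend on $x_1,x_2,x_3$, and $F\le F_3$. With
$m=\min W_\beta$ we therefore get
\begin{equation}\label{one}
\|FD_1\Phi\|_2^2\le\kappa Z\|D\phi_N\|_2^2,\qquad
\big\langle(W_\beta(x_1)-m)F^2\big\rangle\le\kappa Z\int(W_\beta-m)\rho .
\end{equation}

Next, $\nabla_1F$ is a sum over $j\ge2$ of terms in which $f(x_1-x_j)$ is
differentiated. In its square we relabel the particles so that $j=2$ in the
diagonal terms and $(j,j')=(2,3)$ in the others. The undifferentiated factors are
then at most $F_3^2$. Since also $F\le f(x_1-x_2)F_3$, \eqref{norm} gives
\begin{align}
&\big\langle|\nabla_1F|^2+\tfrac12(N-1)v_\alpha(x_1-x_2)F^2\big\rangle\notag\\
&\quad\le\kappa Z\Big\langle N\big(|\nabla f|^2+\tfrac12v_\alpha f^2\big)(x_1-x_2)
+N^2|\nabla f(x_1-x_2)|\,|\nabla f(x_1-x_3)|\Big\rangle\notag\\
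&\quad\le\kappa Z\big(NJ\|\rho\|_2^2+N^2\|\rho\|_\infty^2\|\nabla f\|_1^2\big)
\le\kappa Z\,NJ\big(\|\rho\|_2^2+\eta\|\rho\|_\infty\big).\label{two}
\end{align}
In the last line we used the Schwarz inequality twice, in the forms
$\iint h(x-y)\rho(x)\rho(y)\le\|h\|_1\|\rho\|_2^2$ and
$\|\nabla f\|_1^2\le\frac{4\pi}3b^3J$.

From $D_1(F\Phi)=FD_1\Phi-i\eps\Phi\nabla_1F$ we have
\[
|D_1(F\Phi)|^2\le(1+\delta^{-1})F^2|D_1\Phi|^2+(1+\delta)\eps^2|\nabla_1F|^2|\Phi|^2 .
\]
By symmetry, \eqref{one} and \eqref{two},
\begin{multline*}
\E[\Psi]-m\le\kappa\Big\{(1+\delta^{-1})\|D\phi_N\|_2^2+\int(W_\beta-m)\rho\\
+(1+\delta)\eps^2NJ\big(\|\rho\|_2^2+\eta\|\rho\|_\infty\big)\Big\}.
\end{multline*}
As $m$ is bounded, \eqref{Jeta} and Lemma \ref{gauge} imply
\[
\limsup_{N\to\infty}\E[\Psi]\le E_*+3\delta+\delta\gamma_0\|\rho\|_2^2 .
\]
Here $\gamma_0\|\rho\|_2^2\le E_*+1-\min W_{\beta_0}$, so we may let $\delta\to0$.
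\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{upper} is the upper bound. The lower bound is \eqref{lowiii} in
case (iii). In the other two cases it follows from \eqref{low} by letting first
$N\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Convergence of the QM density}

Let $\Psi=\Psi_N$ be an approximate ground state, written in the scaled variables.
Then $\rho_\Psi$ is the rescaled density of Theorems \ref{thm2} and \ref{thm3}, and
$\E[\Psi]\to E_*$ by Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $K$. Since $\rho_*$ and $\bar\rho_\Psi$ both have integral $1$,
\[
\|\rho_*-\bar\rho_\Psi\|_1=2\big\|[\rho_*-\bar\rho_\Psi]_+\big\|_1
\le2\,|\operatorname{supp}\rho_*|^{1/2}\big\|[\rho_*-\bar\rho_\Psi]_+\big\|_2 .
\]
By \eqref{low} this is at most $CK^{-1/2}+o(1)$, with $C$ independent of $K$. On
the other hand, the $L^1$ Poincar\'e inequality on each cube, the Schwarz
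inequality and the diamagnetic inequality give
\[
\|\rho_\Psi-\bar\rho_\Psi\|_1\le C\ell\|\nabla\rho_\Psi\|_1
\le2C\ell\,\big\|\nabla_1|\Psi|\big\|_2
\le2C\,\frac\ell\eps\,\big(\E[\Psi]-\min W_\beta\big)^{1/2}.
\]
This tends to zero because $(\ell/\eps)^2=4\pi K\alpha/\ell\to0$. Hence
$\limsup\|\rho_\Psi-\rho_*\|_1\le CK^{-1/2}$ for every $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The function $W_1$ is continuous and tends to infinity, so $W_1-\min W_1\ge c>0$ on
$\mathcal K$. By \eqref{lowiii}, $c\int_{\mathcal K}\rho_\Psi\le\E[\Psi]-E_*\to0$.
\end{proof}

\subsection{A remark on flat traps}

The proof also covers a gas confined by Dirichlet conditions to a bounded open set
$B$ with smooth boundary, which corresponds formally to $s=\infty$. Set $V=0$ on
$\overline B$ and $V=\infty$ elsewhere, and extend wave functions by zero. Lengths
are not rescaled, so $\alpha=a$. Dividing $H_N$ by $g$ in cases (i) and (ii), and
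by $\Omega^2$ in case (iii), gives \eqref{form} with $\eps=g^{-1/2}$ and
$\eps=\Omega^{-1}$ respectively, and with $\beta=\eps\Omega$, $\gamma=\eps^2g$.
Condition \eqref{dilute} implies $Na^3\to0$ because
$\|\rho^{\TF}_{g,\Omega}\|_\infty\ge|B|^{-1}$. In Lemma \ref{gauge} the set $B$
takes the place of the ball. In Proposition \ref{lower} the functions $p$ converge
to $\rho_*$ boundedly and almost everywhere, hence still in $L^2$. The remaining
steps are unchanged.

\end{document}
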